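\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\polylog}{{\rm polylog}}
\newcommand{\gn}{{\mathfrak g}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{The Hidden Subgroup Problem in $\PSL_2(p)$ and in Affine Groups:
Tori from Entangled Fourier Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A theorem of Moore, Rockmore, Russell and Schulman says that a quantum
computer can efficiently find hidden subgroups of order $p/\polylog(p)$
in the affine group $A_p$. It solves the hidden subgroup problem for
$\Z_q\ltimes\Z_p$ when $q$ is a prime with $(p-1)/q=\polylog(p)$. The
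affine group is a point stabilizer in $\PGL_2(p)$, and later work used
this fact to find hidden point stabilizers, which have order about $p^2$.
That reduction does not reach the tori or their normalizers.

We strengthen the theorem in two ways. First, we show that \emph{every}
subgroup of order at least $p/\polylog(p)$ in $\PGL_2(p)$, $\SL_2(p)$ or
the simple group $\PSL_2(p)$ can be found in quantum polynomial time. The
main step is a joint measurement of two coset states, which a Gauss sum
identity lets us implement efficiently. Second, we solve the hidden
subgroup problem for $\Z_q\ltimes\Z_p^d$, where $d$ is the order of $p$
modulo the prime $q$, whenever $\Phi_d(p)/q$ is polylogarithmic and $d$ is
a prime power or has bounded prime factors. The original theorem is the
case $d=1$. For $d>1$ the index $(p^d-1)/q$ may be exponentially large.
\end{abstract}

\section{The Hidden Subgroup Problem}

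A function $f$ on a finite group $G$ \emph{hides} a subgroup $H$ if
$f(g)=f(g')$ exactly when $gH=g'H$. The hidden subgroup problem (HSP) asks
for generators of $H$, given an oracle for $f$. Since Shor's work
\cite{Shor}, most algorithms for it have begun in the same way.
\begin{description}
\item[Step 1.] Form the uniform superposition over $G$.
\item[Step 2.] Evaluate $f$ into a second register.
\item[Step 3.] Discard that register.
\end{description}
What remains is the \emph{coset state} $\rho_H=(|H|/|G|)\,\Pi_H$, where
$\Pi_H$ projects onto the functions invariant under the right action of
$H$. For Abelian $G$, Fourier sampling these states determines $H$
efficiently \cite{Kitaev}. Following \cite{MRRS}, we call a family of
subgroups \emph{fully reconstructible} if they can be found with high
probability in quantum time $\polylog|G|$.

\paragraph{History and Context.}
Moore, Rockmore, Russell and Schulman \cite{MRRS} studied the affine group
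$A_p=\Z_p^*\ltimes\Z_p$. They found the hidden conjugates of a subgroup of
$\Z_p^*$ of index $\polylog(p)$, and deduced that subgroups of the
$q$-hedral group $\Z_q\ltimes\Z_p$ are fully reconstructible for prime
$q=(p-1)/\polylog(p)$. Two lines of work grew out of this.

The first enlarges the semidirect product. Bacon, Childs and van Dam
\cite{BCvD} treated $\Z_q\ltimes\Z_N$ with $N/q$ polylogarithmic. Most
recently Morales \cite{Morales}, using the hidden multiple shift algorithm
of \cite{IPS}, treated $\Z_{q^k}\ltimes A$ for Abelian $A$ of bounded rank,
provided that the action is by scalars and the exponent of $A$ is at most
$q\,\polylog|G|$. Over a general finite field, hidden conjugates of the
whole multiplicative group can be found \cite{DMR,Wallach}, and fields of
constant characteristic are covered by Friedl et al.\ \cite{FIMSS}. These
results do not cover, for example, $\Z_q\ltimes\Z_p^2$ with $q=(p+1)/2$.

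The second line passes to groups of Lie type. Denney, Moore and Russell
\cite{DMR} found hidden Borel subgroups of $\SL_2$, $\PSL_2$ and $\PGL_2$
by restricting the oracle to a fixed Borel subgroup, and noted that their
reduction has no evident extension to the other subgroups. Indeed, in
$\PGL_2(p)$ a typical torus meets a fixed Borel subgroup trivially, and its
normalizer meets it in a group of order two. The latter leaves us with the
dihedral HSP, for which Kuperberg's algorithm \cite{Kuperberg} takes
subexponential time. Subsequent algorithms find Borel and parabolic
subgroups in higher rank \cite{Ivanyos,DIKQS} and over chain rings
\cite{Imran}. We know of no earlier efficient algorithm for hidden tori,
split or not, in $\PSL_2(p)$.

\paragraph{Contributions of this paper.}
We advance both lines. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be prime and let $G$ be $\SL_2(p)$, $\PSL_2(p)$ or $\PGL_2(p)$.
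Given $r\ge1$, any hidden subgroup $H\le G$ with $|H|\ge p/r$ can be found
with high probability in quantum time $\poly(r,\log p)$. In particular,
all subgroups of order at least $p/\polylog(p)$ are fully reconstructible.
\end{theorem}

This contains Theorems 1 and 2 of \cite{MRRS}. To see this, note that
$L=\Z_q\ltimes\Z_p$ lies in $\PGL_2(p)$. If $f$ hides $H$ in $L$, then
$g\mapsto(t,f(t^{-1}g))$ hides $H$ in $\PGL_2(p)$, where $t$ is a canonical
representative of $gL$, computed with a discrete logarithm. Compared with
\cite{DMR}, we go from one conjugacy class of subgroups, of order about
$|G|^{2/3}$, to all subgroups of order at least $|G|^{1/3}/\polylog|G|$.

Next, let $\Phi_d$ be the $d$th cyclotomic polynomial, and let
$T\le\F_{p^d}^*$ be the subgroup of order $\Phi_d(p)$.

\begin{theorem}\label{thm:conj}
Let $d\ge2$, and let $C\le T$ have index $r$. A hidden conjugate of $C$ in
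$C\ltimes\F_{p^d}$ can be found with high probability in quantum time
$r^2\,\poly(d\log p)$ if $d$ is a prime power. For every $d$ it can be
found in time $e^{O(e^2)}r^e\,\poly(d\log p)$, where $e$ is the product of
the distinct primes dividing $d$.
\end{theorem}

If $p\ne q$ are primes and $d$ is the order of $p$ modulo $q$, then $q$
divides $\Phi_d(p)$, and $\Z_q$ acts irreducibly on $\Z_p^d\cong\F_{p^d}$ by
multiplication.

\begin{theorem}\label{thm:qhedral}
In this situation, suppose that $\Phi_d(p)/q=\poly(d\log p)$, and that $d$
is a prime power or has bounded prime factors. Then the subgroups of
$\Z_q\ltimes\Z_p^d$ are fully reconstructible.
\end{theorem}

For $d=1$ this is Theorem 1 of \cite{MRRS}. For $d>1$ the hidden subgroup
no longer has to fill a noticeable fraction of the field $\F=\F_{p^d}$. Its
order is about $|\F|^{1/2}$ for $d=2$ and $|\F|^{1/3}$ for $d=6$, and the
exponent $(\deg\Phi_d)/d$ is arbitrarily small for suitable fixed $d$.

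Two limits should be stated. We do not widen the range of $q$ for
$\Z_q\ltimes\Z_p$ itself. Also, as for $d=1$, it is only conjectured that
infinitely many pairs of primes satisfy the hypothesis of
Theorem~\ref{thm:qhedral}. Theorems~\ref{thm:main} and~\ref{thm:conj} apply
to every prime $p$.

\paragraph{Characters and Admissible Maps.}
Until Section~\ref{sec:affine} we assume that $p$ is larger than a suitable
constant. Let $\psi(x)=\exp(2\pi ix/p)$. Every character $\chi$ of
$\F_p^*$, \emph{including the trivial one}, is extended by $\chi(0)=0$. We
call $\chi$ \emph{even} if $\chi(-1)=1$, and write $\phi$ for the quadratic
character. The Gauss sum is $g(\chi)=\sum_x\chi(x)\psi(x)$, and
$\gn(\chi)=g(\chi)/\sqrt p$. Appendix~\ref{app:sums} contains the facts
about these sums that we use.

We build our circuits from block encodings \cite{GSLW}. Call a linear map
$M$ \emph{admissible} if, for an absolute constant $c>0$, a uniform circuit
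of size $\polylog(p)$ applies $cM$ on the branch in which its ancillas
return to zero. On any other branch we abandon the trial. Adjoints, and
sums and products of boundedly many admissible maps, are admissible. So are
the following.
\begin{itemize}
\item Fourier transforms over $\F_p$ and, using discrete logarithms, over
$\F_p^*$; also multiplication by efficiently computable phases.
\item The \emph{pullback} $F\mapsto F\circ\pi$ along an efficiently
computable partial map $\pi$ whose fibers have bounded size and can be
listed efficiently. This is a bounded sum of partial permutation matrices.
Below, listing a fiber means solving an equation of degree at most four.
\item The diagonal map that multiplies the label $\chi$ by $\gn(\chi)$. As
van Dam and Seroussi \cite{vDS} observed, the Fourier transform over
$\F_p$, restricted to $\F_p^*$, sends $\sum_x\chi(x)\ket x$ to
$\gn(\chi)\sum_x\bar\chi(x)\ket x$.
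\end{itemize}
All of these can be implemented with error $p^{-10}$. Our trials succeed
with probability $\Omega(p^{-2})$, so we ignore this error.

\section{From $\SL_2(p)$ to the Plane}
\label{sec:plane}

Let $X$ be the set of nonzero row vectors in $\F_p^2$, and put
$x\wedge y=x_1y_2-x_2y_1$. We identify an element of $G=\SL_2(p)$ with its
pair of rows $(x,y)$, so that $x\wedge y=1$. For $F:G\to\C$ and
$k\in\F_p^*$, define a function on $X$ by
\begin{equation}\label{eq:R}
(R_kF)(\xi)=\frac1p\sum_{y:\,\xi\wedge y=1}\ \sum_{u\in\F_p}
F(\xi+uy,\,y)\,\psi(ku).
\end{equation}
Each $R_k$ commutes with the right action of $G$. It is the classical
intertwiner from a Gelfand--Graev representation to the principal series.
It takes the place of the full non-Abelian Fourier transform in our
algorithm; for recent work on circuits for such transforms see
\cite{toolbox}.

\begin{lemma}\label{lem:R}
The map $R:F\mapsto\sum_{k\ne0}R_kF\otimes\ket k$ is admissible.
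\end{lemma}

\begin{proof}
Fix three lines through the origin, and split $X$ into these lines and the
remainder. Splitting both $\xi$ and $y$ in this way writes $R$ as a sum of
sixteen pieces. In each piece, one of the three lines contains neither
$\xi$ nor $y$. By equivariance we may move that line to the one on which
the first coordinate vanishes. So it suffices to treat $R$ restricted to
$\xi_1\ne0$ and $y_1\ne0$.

Use the coordinates $y=a^{-1}(1,s)$, $x=ty+(0,-a)$ and $\xi=z(1,s')$, with
$a,z\neq0$. Then $\xi\wedge y=1$ means $s=s'+a/z$, and $x=\xi+uy$ means
$t=za+u$. A Fourier transform in $s'$ gives
\[
\frac1{\sqrt p}\sum_{s'}\psi(\kappa s')(R_kF)(z,s')
=\frac1{p^{3/2}}\sum_{a\ne0,\,s,\,t}F(a,s,t)\,
\psi\bigl(-a(kz+\kappa/z)+\kappa s+kt\bigr).
\]
The right side is the Fourier transform of $F$ over $\F_p^3$, pulled back
along $(z,\kappa,k)\mapsto(-kz-\kappa/z,\kappa,k)$. Since $k\ne0$, this map
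is at most two-to-one. \qed
\end{proof}

The $(\xi,\xi')$ entry of $R_kR_k^\dagger$ is $\psi(k\,\xi\wedge\xi')/p$
times the number of $y$ with $\xi\wedge y=\xi'\wedge y=1$. That number is
$p$ if $\xi=\xi'$, one if $\xi,\xi'$ are independent, and zero otherwise.
Hence $E=\sum_{k\ne0}R_kR_k^\dagger$ has entries
\begin{equation}\label{eq:E}
E(\xi,\xi')=\begin{cases}
p-1&\text{if }\xi=\xi',\\
-1/p&\text{if }\xi\wedge\xi'\ne0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Applying $R$ to a coset state and discarding $k$ leaves the unnormalized
state
\begin{equation}\label{eq:state}
\rho'_H=c_0\,\frac{|H|}{|G|}\,\Pi_HE
\end{equation}
on $\C^X$. Here $c_0>0$ is an absolute constant, and $\Pi_H$ now projects
onto the $H$-invariant functions on $X$.

\paragraph{Subgroups of Order Divisible by $p$.}
For these it is enough to measure $\xi$.

\begin{lemma}\label{lem:line}
Suppose that $H\le\SL_2(p)$ preserves a line $\ell$ and that $p$ divides
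$|H|$. Then measuring $\rho'_H$ yields a nonzero vector of $\ell$ with
probability $\Omega(1)$.
\end{lemma}

\begin{proof}
Each nonzero $\xi\in\ell$ has a stabilizer of order $p$ in $H$, and its
orbit stays in $\ell$. By \eqref{eq:E} and \eqref{eq:state}, the
probability is
\[
\frac{c_0}{|G|}\sum_{\xi\in\ell\setminus\{0\}}\ \sum_{h\in H}E(\xi h,\xi)
=\frac{c_0\,p\,(p-1)^2}{p\,(p^2-1)}=c_0\,\frac{p-1}{p+1}.
\]
This is bounded below by a constant. \qed
\end{proof}

\section{The Tori and Their Normalizers}
\label{sec:tori}

Let $Q(\xi)=B(\xi,\xi)$ be a nondegenerate quadratic form on $\F_p^2$, with
$B$ symmetric and bilinear. Its discriminant $D\ne0$ is defined by
\begin{equation}\label{eq:gram}
B(\xi,y)^2-Q(\xi)Q(y)=D\,(\xi\wedge y)^2 .
\end{equation}
The form takes each nonzero value $p-\phi(D)$ times. The elements of
$\SL_2(p)$ that preserve $Q$ form a torus $K_Q$, which is split exactly
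when $D$ is a square. Its normalizer $N_Q$ consists of the elements that
take $Q$ to $\pm Q$. The heart of the paper is the following.

\begin{proposition}\label{prop:torus}
There is a circuit of size $\polylog(p)$ with the following property. If
$H\le N_Q$, then on input $\rho_H\otimes\rho_H$ it outputs a nonzero
multiple of $Q$ with probability $\Omega(|H|^2/p^2)$.
\end{proposition}

After rescaling $Q$, its discriminant is $1$ or a fixed nonsquare. We guess
which, losing a factor of two, and from now on treat $D$ as known. The
proof uses two kinds of vectors in $\C^X$, both of norm at most one:
\[
v_\chi(\xi)=\frac1p\,\chi(Q(\xi)),\qquad
\Gamma_Q(\xi)=\frac1p\,\psi(Q(\xi)).
\]
We will see that a coset state supplies $v_\chi$ for a random known $\chi$,
and that $Q$ can be read from $\Gamma_Q$. The difficulty is that $\Gamma_Q$
is a \emph{coherent} superposition of about $p$ of the $v_\chi$. We obtain
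such a superposition by merging two samples and correcting the resulting
phases.

\paragraph{Sampling a Character of the Form.}
For a character $\theta$ of $\F_p^*$, let $P_\theta$ project onto the
functions with $v(c\xi)=\theta(c)v(\xi)$. Since $X$ is the product of
$\F_p^*$ and the projective line, a Fourier transform over $\F_p^*$ exposes
the label $\theta$. We measure this label in $\rho'_H$ and choose at random
one of the two characters $\chi$ with $\chi^2=\theta$. We abandon the trial
unless such a $\chi$ exists and lies in
\[
\mathcal C=\{\chi:\ \chi\text{ even},\ \chi^2\ne1\},\qquad
|\mathcal C|=p/2-O(1).
\]
For $\theta\ne1$, a function in the range of $P_\theta$ sums to zero on
every line through the origin, so $EP_\theta=(p-1)P_\theta$ by
\eqref{eq:E}. For $\chi\in\mathcal C$, the vector $v_\chi$ is fixed by
$N_Q$ and hence lies in the range of the projection $\Pi_HP_{\chi^2}$. The
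unnormalized state that accompanies the label $\chi$ is therefore
\begin{equation}\label{eq:dominate}
\frac{c_0|H|}{2p(p+1)}\,\Pi_HP_{\chi^2}\ \succeq\
\frac{c_0|H|}{2p(p+1)}\,\ket{v_\chi}\bra{v_\chi}.
\end{equation}
The probability of any later outcome is linear and monotone in the state.
Proposition~\ref{prop:torus} will thus follow if we can recover $Q$ from
$v_\alpha\otimes v_\beta$ with probability $\Omega(1)$, on average over
known $\alpha,\beta\in\mathcal C$.

\paragraph{Reading the Form from a Quadratic Phase.}
The last step of the circuit will be the adjoint of the following map.

\begin{lemma}\label{lem:W}
The linear map $W:\ket Q\mapsto\Gamma_Q$, where $Q$ ranges over the forms
of discriminant $D$, is admissible.
\end{lemma}

\begin{proof}
A nondegenerate form vanishes on at most two lines. Sort the forms by the
first of three fixed lines on which they do not vanish. By equivariance it
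suffices to treat those with $Q(0,1)\ne0$. These are
\[
Q(\xi)=\lambda D\,\xi_1^2-\lambda^{-1}(\xi_2-x\xi_1)^2,
\qquad x\in\F_p,\ \lambda\in\F_p^*.
\]
For $\xi=z(1,s)$, completing the square gives
\[
\frac1{\sqrt p}\sum_s\psi(\kappa s)\,\Gamma_Q(z,zs)
=\gn(\phi)\,\phi(-\lambda)\cdot\frac1p\,
\psi\Bigl(\kappa x+\lambda\Bigl(Dz^2+\frac{\kappa^2}{4z^2}\Bigr)\Bigr).
\]
Apart from the computable phase in front, this is the Fourier transform of
$\ket{x,\lambda}$ over $\F_p^2$, pulled back along
$(\kappa,z)\mapsto(\kappa,Dz^2+\kappa^2/(4z^2))$. That map is at most
four-to-one because $D\neq 0$. On the remaining line,
$\Gamma_Q(0,z)=\psi(-z^2/\lambda)/p$ is the Fourier transform of
$\ket{x,-1/\lambda}$ pulled back along $z\mapsto(0,z^2)$. So $W$ is a
bounded sum of admissible maps. \qed
\end{proof}

\paragraph{Merging Two Samples.}
View $v_\alpha\otimes v_\beta$ as a function of a pair of vectors $(x,y)$.
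Restrict to $\delta=x\wedge y\ne0$, and change variables to
$(\delta,x/\delta,y)\in\F_p^*\times G$. The first register factors off in
the known state proportional to $\sum_\delta\alpha^2(\delta)\ket\delta$.
Removing it leaves the function
\begin{equation}\label{eq:merged}
\frac{\sqrt{p-1}}{p^2}\,F\quad\text{on }G,\qquad\text{where}\quad
F(x,y)=\alpha(Q(x))\,\beta(Q(y)).
\end{equation}
We now apply $R$ a second time. To describe the result, put
\begin{equation}\label{eq:V}
V(\sigma)=\gn(\sigma)\,\gn(\bar\alpha\bar\sigma)\,
\gn(\alpha\bar\beta\sigma)\,\gn(\phi\bar\beta\sigma)\cdot
(\phi\beta\bar\sigma)(-D).
\end{equation}
Set $m_k(\theta)=0$ for $\theta\in\{1,\alpha^2\bar\beta^2\}$, and otherwise
\begin{equation}\label{eq:m}
m_k(\theta)=\sum_{\sigma:\ \sigma^4=\theta\bar\alpha^2\beta^2}
\sigma^2(k)\,\gn(\bar\sigma^2)\,V(\sigma).
\end{equation}
This sum has at most four terms, and it depends on $Q$ only through $D$.

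\begin{lemma}\label{lem:overlap}
Let $\alpha,\beta\in\mathcal C$, $k\ne0$ and
$\theta\notin\{1,\alpha^2\bar\beta^2\}$. Then
\[
\langle\Gamma_Q,\,P_\theta R_kF\rangle
=\varepsilon\,\frac{p-\phi(D)}{p-1}\,m_k(\theta),
\]
where $\varepsilon=\gn(\phi)/(\gn(\bar\alpha)\gn(\bar\beta))$ has modulus
one and does not depend on $\theta$.
\end{lemma}

\begin{proof}
The function $R_kF$ is $K_Q$-invariant. If $Q$ vanishes on a line, then
$K_Q$ is transitive on the nonzero vectors of that line. So $R_kF$ is
constant there, and $P_\theta$ annihilates this part of it.

Now let $a=Q(\xi)\ne0$. As $y$ runs over the solutions of $\xi\wedge y=1$,
the value $b=B(\xi,y)$ runs once over $\F_p$, and $Q(y)=(b^2-D)/a$ by
\eqref{eq:gram}. Terms of \eqref{eq:R} with $Q(y)=0$ vanish. In the others
substitute $w=uQ(y)+b$, so that $Q(\xi+uy)=(w^2-D)/Q(y)$. We get
\[
(R_kF)(\xi)=\frac1p\sum_{b^2\ne D}\sum_w\alpha(w^2-D)\,
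(\beta\bar\alpha)\Bigl(\frac{b^2-D}{a}\Bigr)\,
\psi\Bigl(\frac{ka(w-b)}{b^2-D}\Bigr).
\]
This depends on $\xi$ only through $a$. Expand it as $\sum_\mu C_\mu\mu(a)$.
Then $P_\theta R_kF=\sum_{\mu^2=\theta}C_\mu\,\mu\circ Q$.

Fix $\mu$ with $\mu^2=\theta$ and put $\nu=\mu\beta\bar\alpha$. By the
hypothesis on $\theta$, both $\mu$ and $\nu$ are nontrivial. Averaging
against $\bar\mu(a)$ and using \eqref{eq:g1},
\[
C_\mu=\frac{g(\bar\nu)\,\nu(k)}{p(p-1)}\,S,\qquad
S=\sum_{b,w}\alpha(w^2-D)\,\bar\mu(b^2-D)\,\nu(w-b).
\]
We evaluate $S$ by Lemma~\ref{lem:watson} of the appendix. If
$\sigma^2=\nu$, then $\mu\bar\sigma=\alpha\bar\beta\sigma$ and
$\phi\bar\alpha\mu\bar\sigma=\phi\bar\beta\sigma$. The two characters in
the Jacobi sum of that lemma have product $\bar\beta\ne1$, so \eqref{eq:g3}
applies and
\[
S=\frac{p^2\,g(\phi)}{g(\bar\alpha)\,g(\bar\beta)\,g(\mu)}
\sum_{\sigma^2=\nu}V(\sigma).
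\]
Thus $C_\mu=0$ unless $\nu$, and hence $\mu$, is even. For even $\mu$ we
have $\langle\Gamma_Q,\mu\circ Q\rangle=(p-\phi(D))\,g(\mu)/p$. Therefore
\[
C_\mu\langle\Gamma_Q,\mu\circ Q\rangle
=\varepsilon\,\frac{p-\phi(D)}{p-1}\,\nu(k)\,\gn(\bar\nu)
\sum_{\sigma^2=\nu}V(\sigma),
\]
and summing over $\mu^2=\theta$ gives the claim. \qed
\end{proof}

\paragraph{Correcting the Phases.}
Each term of \eqref{eq:m} is a product of five normalized Gauss sums and a
computable phase. The characters $\sigma$ that occur are found from
$\theta$ by solving a linear congruence modulo $p-1$. Hence
\[
M_k=\sum_\theta\overline{m_k(\theta)}\,P_\theta
\]
is admissible, uniformly in $\alpha,\beta,k$. The rest of the circuit is as
follows: form the state \eqref{eq:merged}, apply $R$, measure $k$, apply
$M_k$, apply $W^\dagger$, and measure.

Let $Z_k=\sum_\theta|m_k(\theta)|^2$. By Lemma~\ref{lem:overlap}, the
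amplitude of seeing $k$ and then the correct form $Q$ is an absolute
constant times
\[
\frac{\sqrt{p-1}}{p^2}\,\langle\Gamma_Q,M_kR_kF\rangle
=\varepsilon\,\frac{p-\phi(D)}{p^2\sqrt{p-1}}\,Z_k .
\]
Summing the squared moduli over the $p-1$ values of $k$, we see $Q$ with
probability $\Omega(p^{-2}\,\Exp_k Z_k^2)$.

It remains to rule out cancellation in \eqref{eq:m}. Distinct characters
$\nu=\sigma^2$ are orthogonal as functions of $k$. The two excluded values
of $\theta$ account for at most four characters $\nu$, including $\nu=1$,
and $|\sum_{\sigma^2=\nu}V(\sigma)|^2\le4$ for each of them. Also
$|V(\sigma)|=1$ for all but at most four $\sigma$. Hence
\[
\Exp_kZ_k\ \ge\ \frac12\sum_\sigma|V(\sigma)+V(\sigma\phi)|^2-16
\ \ge\ p-21+{\rm Re}\sum_\sigma V(\sigma)\overline{V(\sigma\phi)}.
\]
By Lemma~\ref{lem:cross} of the appendix, the last sum has average $O(1)$
over $\alpha,\beta\in\mathcal C$. By convexity,
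$\Exp_{\alpha,\beta,k}Z_k^2\ge(p-O(1))^2$. So the average success
probability on $v_\alpha\otimes v_\beta$ is $\Omega(1)$. With
\eqref{eq:dominate}, a full trial succeeds with probability
$\Omega(|\mathcal C|^2|H|^2/p^4)=\Omega(|H|^2/p^2)$.
\textsl{Proposition~\ref{prop:torus} is proved.}

\paragraph{All Subgroups of Large Order.}
Now let $G$ be any of the three groups of Theorem~\ref{thm:main}, and let
$f$ hide $H\le G$ with $|H|\ge p/r$. Composing $f$ with the natural map
$\SL_2(p)\to G$ hides the preimage $\tilde H$ of $H$, and
$|\tilde H|\ge|H|$. By Dickson's classification (see \cite[\S2]{Serre}),
the image of $H$ in $\PGL_2(p)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] it contains $\PSL_2(p)$;
\item[(b)] it preserves a line and has order divisible by $p$;
\item[(c)] it normalizes a torus, that is, it preserves a nondegenerate
quadratic form $Q$ up to scalars;
\item[(d)] it has order at most $60$.
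\end{enumerate}
For each case we give a routine that lists elements of $G$. If that case
holds, the list includes generators of $H$ with high probability. We run
all four routines and keep the listed elements $g$ with $f(g)=f(1)$. Every
element kept lies in $H$, so false candidates do no harm.

In case (a), list the images of the two elementary generators of
$\SL_2(p)$ and, if $G=\PGL_2(p)$, one element outside $\PSL_2(p)$.

In case (b), repeated use of Lemma~\ref{lem:line} on $\tilde H$ gives a
short list of lines that includes the right one. Its stabilizer in $G$ is
$C\ltimes U$ with $C$ cyclic and $|U|=p$, and $H=(H\cap C)U$. For each
candidate line, list a generator of $U$ and a generator of $H\cap C$, found
by the Abelian algorithm.

In case (c), $\tilde H\le N_Q$, since an element of determinant one
preserves the discriminant and so can scale $Q$ only by $\pm1$. Thus
$O(r^2\log p)$ trials of Proposition~\ref{prop:torus} give a list of forms
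that includes a multiple of $Q$. For each candidate, its stabilizer $N$ in
$G$, up to scalars, is an explicit group with a cyclic subgroup $K$ of
index two and order at most $p+1$. List a generator of $H\cap K$, found by
the Abelian algorithm, and $O(r\log p)$ random elements of $N\setminus K$.
If $H\le N$ but $H\not\le K$, each of these lies in $H$ with probability
$|H|/(2|K|)=\Omega(1/r)$.

In case (d), $|H|\le120$ and so $p\le120r$. Whenever $p\le120r$ we list all
$O(r^3)$ elements of $G$.

Each routine takes time $\poly(r,\log p)$.
\textsl{Theorem~\ref{thm:main} follows.}

\section{The $q$-hedral Groups in Higher Dimension}
\label{sec:affine}

In this section $p$ is any prime, $\F=\F_{p^d}$ with $d\ge2$, and
$\psi(x)=\exp(2\pi i\,{\rm Tr}(x)/p)$. The element $(a,c)$ of $C\ltimes\F$
is the map $x\mapsto ax+c$. The conjugates of $C$ are the stabilizers of
the points $b\in\F$. If $f$ hides the stabilizer of $b$, then $f(a,c)$ is
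an injective function of $ab+c$.

\paragraph{Reduction to an Equation on the Torus.}
As in \cite{Regev,BCvD}, we reduce to an average-case equation. The point
here is to confine the registers to subsets of $T$ on which that equation
has low degree. Let $I$ be an efficiently indexed set, and let
$h=(h_1,\dots,h_m):I\to T^m$ be efficiently computable. For $k\in\F^m$ put
$s_k(i)=\sum_jk_jh_j(i)$.

\begin{lemma}\label{lem:solver}
Suppose that a randomized algorithm, given uniformly random $k\in\F^m$ and
$w\in\F$, finds $i$ with $s_k(i)=w$ with probability at least $\delta$.
Then $O(m)$ queries and $O(1)$ reversible runs of this algorithm yield $b$
with probability at least $r^{-m}\delta^2|\F|/|I|$.
\end{lemma}

\begin{proof}
For $a\in T$, compute a canonical representative $t$ of $aC$ by a discrete
logarithm, and put $f'(a,c)=(t,f(a/t,c/t))$. This is an injective function
of $(t,ab+c)$. Prepare the uniform superposition over $(i,c)\in I\times\F^m$
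and measure the values $f'(h_j(i),c_j)$. Fourier transform $c$ and measure
it. The outcome $k$ is uniform. Averaged over the measured values of $f'$,
the remaining state is
\[
\sum_\tau P_\tau\ket\Psi\bra\Psi P_\tau,\qquad
\ket\Psi=|I|^{-1/2}\sum_i\psi(-b\,s_k(i))\ket i,
\]
where $P_\tau$ projects onto the indices $i$ for which $h(i)$ has the tuple
of representatives $\tau$. There are at most $r^m$ tuples, so by
Cauchy--Schwarz this state is $\succeq r^{-m}\ket\Psi\bra\Psi$.

Choose the solver's coins at random and fix them. Let $S$ be the set of $w$
on which it succeeds, and let $i(w)$ be its answer. Compute $w=s_k(i)$,
abandon the trial unless $w\in S$ and $i=i(w)$, and use the solver to erase
$i$. This takes $\ket\Psi$ to $|I|^{-1/2}\sum_{w\in S}\psi(-bw)\ket w$. A
Fourier transform then gives $b$ with probability $|S|^2/(|I||\F|)$.
Finally, $\Exp|S|^2\ge\delta^2|\F|^2$. \qed
\end{proof}

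\begin{lemma}\label{lem:image}
If $|I|\ge|\F|$ and $h$ is at most $L$-to-one, then $s_k(i)=w$ has a
solution for at least a fraction $1/(L+1)$ of the pairs $(k,w)$.
\end{lemma}

\begin{proof}
If $h(i)\ne h(i')$, then $s_k(i)=s_k(i')$ with probability $1/|\F|$. So the
number $N_k$ of ordered pairs with $s_k(i)=s_k(i')$ has mean at most
$L|I|+|I|^2/|\F|$. The image of $s_k$ has size at least $|I|^2/N_k$, and by
convexity this has mean at least $|\F|/(L+1)$. \qed
\end{proof}

Let $\K\subset\F$ be the subfield with $n=p^{d/e}$ elements. Then
$[\F:\K]=e$ and $|T|=\Phi_d(p)=\Phi_e(n)$. Fix $\eta$ with $\F=\K(\eta)$,
and for $t\in\K$ put
\[
u(t)=(t-\eta)^{P(n)},\qquad
P(x)=\prod_{\ell\mid e,\ \ell\text{ prime}}(x^{e/\ell}-1).
\]
Parametrizations of this kind, based on Hilbert's Theorem 90, are familiar
from torus-based cryptography \cite{RS}. Since $x^e-1$ divides
$P(x)\Phi_e(x)$, we have $u(t)\in T$.

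Let $\sum_{j<e}P_jx^j$ be the remainder of $P$ modulo $x^e-1$. It is
nonzero, because $P$ does not vanish at a primitive $e$th root of unity.
Also $\sum_j|P_j|\le\prod_{\ell\mid e}2\le e$. Hence, for $t\in\K$,
\[
u(t)=\prod_{j<e}\bigl(t-\eta^{n^j}\bigr)^{P_j}
\]
is given by a nonconstant rational function of degree at most $e$.

\paragraph{Prime Power Dimension.}
Here $e$ is prime, $T$ is the kernel of the norm ${\rm N}:\F^*\to\K^*$, and
$u(t)=(t-\eta^n)/(t-\eta)$ is injective. Take $m=2$, $I=T\times\K$ and
$h(a,t)=(a,u(t))$. Then $h$ is injective and $|\F|\le|I|\le2|\F|$. For
$k_1\ne0$, the equation $k_1a+k_2u(t)=w$ has a solution $a\in T$ exactly
when
\[
{\rm N}\bigl(w(t-\eta)-k_2(t-\eta^n)\bigr)={\rm N}(k_1)\,{\rm N}(t-\eta).
\]
This is one polynomial equation over $\K$, of degree at most $e$, in the
single unknown $t$. We can find a root, if there is one, in randomized time
$\poly(d\log p)$; if the equation holds identically, any $t$ will do. By
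Lemma~\ref{lem:image}, a fraction at least $1/2-1/|\F|\ge1/4$ of the
instances have $k_1\neq0$ and are solvable. By Lemma~\ref{lem:solver}, each
trial finds $b$ with probability $\Omega(r^{-2})$.

\paragraph{General Dimension.}
Take $m=e$, $I=\K^e$ and $h_j(t_1,\dots,t_e)=u(t_j)$. Then $|I|=|\F|$ and
$h$ is at most $e^e$-to-one, so at least a fraction $1/(e^e+1)$ of the
instances are solvable. As in the hidden polynomial problem \cite{DDW}, we
now face $e$ equations in $e$ unknowns. We solve them by Perron's classical
dimension count.

Multiply the numerator and denominator of $u$ by the conjugates of the
denominator. The $\K$-coordinates of $s_k$ then take the form
$Y_1/Y_0,\dots,Y_e/Y_0$, where each $Y_l\in\K[t_1,\dots,t_e]$ has degree at
most $e^2$ in every variable, and $Y_0$ has no zero in $\K^e$. Let
$\Delta=(2e^3)^e+1$. For each $j$, consider the $\Delta^{e+1}$ polynomials
\[
t_j^{a_0}\,Y_0^{e\Delta}\prod_{l=1}^e(Y_l/Y_0)^{a_l},\qquad
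0\le a_0,\dots,a_e<\Delta .
\]
They have degree less than $2e^3\Delta$ in every variable, so they lie in a
space of dimension $(2e^3\Delta)^e<\Delta^{e+1}$. Linear algebra therefore
gives a nonzero polynomial $\Theta_j$ in $e+1$ variables, of degree less
than $\Delta$ in each, such that $\Theta_j(s_k(t),t_j)=0$ for all
$t\in\K^e$.

Given $w$, suppose that none of the univariate polynomials
$\Theta_j(w,\cdot)$ is zero. Their roots give at most $\Delta^e$ candidates
for $t$, which include every solution, and we test them all. Applying the
Schwartz--Zippel bound to one nonzero coefficient of each $\Theta_j$, we
see that the supposition fails for at most a fraction $e^2\Delta/n$ of the
$w$. If $n\ge2(e^e+1)e^2\Delta$, we thus obtain $\delta=\Omega(e^{-e})$. For
smaller $n$ we have $|I|=n^e=e^{O(e^2)}$, and we search $I$ exhaustively.

Either way the solver takes time $e^{O(e^2)}\poly(d\log p)$, and each trial
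finds $b$ with probability $\Omega(r^{-e}e^{-2e})$. Here and in the prime
power case, a candidate $b$ is checked by comparing $f(a,(1-a)b)$ with
$f(1,0)$ for a generator $a$ of $C$.
\textsl{Repeating the trials proves Theorem~\ref{thm:conj}.}

\paragraph{The Remaining Subgroups.}
Let $C$ have prime order $q$, let $d\ge2$ be the order of $p$ modulo $q$,
and let $H\le C\ltimes\F$ be hidden. Find $H_0=H\cap\F$ by the Abelian
algorithm. If $H\ne H_0$, then $H$ maps onto $C$, so $H_0$ is
$C$-invariant, and by irreducibility it is $\F$ or $0$. In the first case
$H$ is the whole group, which we detect by testing a generator of $C$. In
the second, $H$ has order $q$ and is generated by some $(a,c)$ with
$a\ne1$. It is then the stabilizer of $c/(1-a)$, and
Theorem~\ref{thm:conj} finds it. If neither attempt yields a new element of
$H$, we output $H_0$. \textsl{Together with the case $d=1$, which is
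contained in Theorem~\ref{thm:main}, this proves
Theorem~\ref{thm:qhedral}.}

\appendix

\section{Notes on Gauss Sums}
\label{app:sums}

We use the following standard facts \cite[Ch.~5]{LN}, stated for odd $p$
and with our convention $\chi(0)=0$. First, $|g(\chi)|=\sqrt p$ for
$\chi\ne1$, and $g(1)=-1$. Moreover,
\begin{align}
\sum_x\chi(x)\psi(xy)&=\bar\chi(y)\,g(\chi)
&&\text{if }y\ne0\text{ or }\chi\ne1,\label{eq:g1}\\
\sum_x\psi(ax^2+bx)&=\phi(a)\,g(\phi)\,\psi\bigl(-b^2/(4a)\bigr)
&&\text{if }a\ne0,\label{eq:g2}\\
J(\chi,\chi'):=\sum_t\chi(t)\chi'(1-t)&=g(\chi)g(\chi')/g(\chi\chi')
&&\text{if }\chi\chi'\ne1.\label{eq:g3}
\end{align}
The next identity is a finite field analogue of the ${}_3F_2$ summations of
Watson and Whipple. Such analogues are known (see Greene \cite{Greene}); we
prove the form that we need.

\begin{lemma}\label{lem:watson}
Let $\alpha,\mu\ne1$ and $D\ne0$. For every character $\nu$, the sum
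$S=\sum_{b,w}\alpha(w^2-D)\,\bar\mu(b^2-D)\,\nu(w-b)$ equals
\[
\frac{g(\phi)}{g(\bar\alpha)g(\mu)}\sum_{\sigma^2=\nu}
g(\sigma)\,J(\bar\alpha\bar\sigma,\mu\bar\sigma)\,
g(\phi\bar\alpha\mu\bar\sigma)\cdot(\phi\alpha\bar\mu\sigma)(-D).
\]
\end{lemma}

\begin{proof}
Expand the first two factors by \eqref{eq:g1} and put $w=b+s$. Writing
$\Lambda=\lambda+\lambda'$, we get
\[
g(\bar\alpha)g(\mu)S=\sum_{\lambda,\lambda',s\ne0}
\bar\alpha(\lambda)\mu(\lambda')\nu(s)\psi(-\Lambda D)
\sum_b\psi(\Lambda b^2+2\lambda sb+\lambda s^2).
\]
The inner sum vanishes if $\Lambda=0$. Otherwise, by \eqref{eq:g2}, it
equals $\phi(\Lambda)g(\phi)\psi(ys^2)$ with
$y=\lambda\lambda'/\Lambda\ne0$. Next,
\[
\sum_s\nu(s)\psi(ys^2)=\sum_{\sigma^2=\nu}g(\sigma)\bar\sigma(y).
\]
Indeed, both sides vanish if $\nu$ is odd, and if $\nu=\sigma^2$ the left
side is $\sum_x(1+\phi(x))\sigma(x)\psi(xy)$. Finally put
$\lambda=\Lambda t$ and $\lambda'=\Lambda(1-t)$, so that
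$y=\Lambda t(1-t)$. The term belonging to $\sigma$ factors as
\[
g(\phi)g(\sigma)\sum_t(\bar\alpha\bar\sigma)(t)\,(\mu\bar\sigma)(1-t)\
\sum_\Lambda(\phi\bar\alpha\mu\bar\sigma)(\Lambda)\,\psi(-\Lambda D),
\]
and \eqref{eq:g1} evaluates the last sum. \qed
\end{proof}

\begin{lemma}\label{lem:cross}
With $V$ as in \eqref{eq:V}, the average of
$\sum_\sigma V(\sigma)\overline{V(\sigma\phi)}$ over
$\alpha,\beta\in\mathcal C$ is $O(1)$.
\end{lemma}

\begin{proof}
For any $\chi$, substituting $x=ty$ and using \eqref{eq:g1} gives
\[
j(\chi):=\gn(\chi)\overline{\gn(\chi\phi)}
=\frac1p\sum_{x,y\ne0}\chi(x/y)\phi(y)\psi(x-y)
=\frac{g(\phi)}p\sum_{t\ne0}\phi(t-1)\chi(t).
\]
Therefore
\begin{align*}
V(\sigma)\overline{V(\sigma\phi)}
&=\phi(-D)\,j(\sigma)\,j(\bar\alpha\bar\sigma)\,
j(\alpha\bar\beta\sigma)\,j(\phi\bar\beta\sigma)\\
&=\sum_{t_1,\dots,t_4\ne0}c(t)\,\sigma(t_1t_3t_4/t_2)\,
\alpha(t_3/t_2)\,\bar\beta(t_3t_4),
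\end{align*}
where $|c(t)|\le p^{-2}$ and $c(t)$ does not depend on
$\alpha,\beta,\sigma$. Sum over all $\sigma$ and average over all even
$\alpha$ and $\beta$. A term survives only if $t_3=\pm t_2$,
$t_4=\pm1/t_3$ and $t_1=t_2/(t_3t_4)$. There are $4(p-1)$ such terms, each
of modulus at most $(p-1)/p^2$, so the result has modulus at most $4$.
Restricting to $\mathcal C$ removes a fraction $O(1/p)$ of the pairs
$(\alpha,\beta)$, and for every pair the sum has modulus less than $p$. The
average therefore changes by $O(1)$. \qed
\end{proof}

\end{document}
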